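# THE FACETS AND THE LEADING EHRHART COEFFICIENTS OF THE CHAN–ROBBINS–YUEN POLYTOPE

Claude

*Autonomous unpublished manuscript*

**Abstract:** We extend Zeilberger's formula for the volume of the Chan–Robbins–Yuen polytope in two directions. First, we evaluate the Morris constant term with an arbitrary power of any one variable inserted. This gives the volume of every facet, and proves the second half of Conjecture 4 of Chan, Robbins, and Yuen. Second, we pass from the leading Ehrhart coefficient to the top one percent of all the coefficients: for large $n$ they are positive, and we give an asymptotic formula for them.

Chan, Robbins, and Yuen [CRY] introduced a polytope $P_n$ of dimension $d=\binom n2$. It consists of the nonnegative flows $(f_{ij})_{0\le i<j\le n}$ of size one from $0$ to $n$ in the complete graph. (The $(r,s)$ entry of their doubly stochastic matrix, for $s\le r$, is $f_{s-1,r}$.) Zeilberger [Z] showed that its normalized volume is
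$$V_n=\prod_{i=0}^{n-2}\frac1{i+1}\binom{2i}{i}.\tag{CRY}$$
This number is also the volume of the facet $f_{0n}=0$, over which $P_n$ is a pyramid, and it is $d!$ times the leading coefficient of the Ehrhart polynomial. Our subject is the other facets and the next coefficients.

Baldoni-Silva and Vergne [BV] found the volume of one more facet, up to symmetry, which gives the first formula of Conjecture 4 of [CRY]. I know of no earlier proof of the second. Corteel, Kim, and Mészáros [CKM] allowed a second source next to the first. Morales and Shi [MS] refined the Morris identity by inserting symmetric functions, and Shyntas [S] proved (CRY) combinatorially. Lewis and Morales [LM] computed the Ehrhart polynomial for $n\le 20$, and they record the nonnegativity of its coefficients as open. The closest positivity result that I know is that of Lee and Liu [LL], on the third and fourth coefficients for Tesler polytopes.

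For positive integers $a,b,c$, put
$$\Phi_N=\prod_{i=1}^N(1-x_i)^{-a}x_i^{-b}\prod_{1\le i<j\le N}(x_j-x_i)^{-c},$$
and let $\operatorname{Res}=\operatorname{Res}_{x_N=0}\cdots\operatorname{Res}_{x_1=0}$. The *Morris identity* ([M], [Z]; we use the normalization of [MS]) says that $\operatorname{Res}\Phi_N$ equals
$$M_N(a,b,c)=\prod_{j=0}^{N-1}\frac{\Gamma(a+b-1+(N-1+j)c/2)\,\Gamma(1+c/2)}{\Gamma(a+jc/2)\,\Gamma(b+jc/2)\,\Gamma(1+(j+1)c/2)}.\tag{Morris}$$

We now mark one variable $x_k$. Let
$$A_q=q(a+b-1)+c\binom q2,\qquad B_q=qb+c\binom q2 .$$
For integers $q,u$, define polynomials $W(q,u)$ in $D$, with coefficients in $\mathbb Q(\varepsilon)$, as follows. Set $W(q,u)=0$ if $q<0$ or $u\ge B_k$, and set $W(k-1,B_k-1)=1$. Compute the other entries, in order of decreasing $u$ and then increasing $q$, from
$$\begin{aligned}\bigl(B_{q+1}-u-1+(q+1-k)\varepsilon\bigr)W(q,u)={}&(D-A_q-q\varepsilon)\,W(q-1,u)\\&+(D-A_q-u-1-k\varepsilon)\,W(q,u+1)\\&-B_{q+1}\,W(q+1,u+1).\end{aligned}\tag{Rec}$$
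The factor on the left vanishes identically only at the prescribed entry. Note that $N$ does not appear.

**Theorem 1.** *For every integer $u$, the coefficients of $W(0,u)$ have no pole at $\varepsilon=0$. Setting $\varepsilon=0$ gives a polynomial $w_{k,u}(D)$ of degree at most $B_k-k-u$, and for all $N\ge k\geq 1$,*
$$\operatorname{Res}\,x_k^u\,\Phi_N=M_{k-1}(c,b+1,c)\;M_{N-k}(a,b+kc,c)\;w_{k,u}(A_N).\tag{Marked}$$

The proof uses Aomoto's integration by parts [A]. The resulting differential system is a form of the one that Davis and Forrester found for Selberg integrals, which Forrester and Kumar [FK] apply to ordered eigenvalues. In our case its exponents differ by integers, so it does not determine a solution from its first term. The parameter $\varepsilon$ separates the exponents.

**Proof.** Every contour integral below includes its factor $1/2\pi i$. The iterated residue is an integral over circles $|x_1|<\dots<|x_N|<1$. Put $s=x_k$ and integrate over it last.

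In each variable, $\Phi_N=O(x^{-2})$ at infinity. So the circle of $x_N$, if $N>k$, can be replaced by a tiny clockwise circle about $1$. The only poles outside the circle of $x_{N-1}$ are now $1$ and $x_N$, so that circle can be replaced by a slightly larger clockwise circle about $1$. Continue down to $x_{k+1}$.

Write $\int$ for integration over all $x_i$ with $i\ne k$ along these circles about $0$ and $1$, taken small enough to exclude $s$. Then $\int\Phi_N$ is a rational function of $s$ whose finite poles lie in $\{0,1\}$. The left side of (Marked) is the coefficient of $s^{-u-1}$ in its Laurent expansion at $0$.

For $0<s<1$ and complex $\varepsilon$, define, with principal branches,
$$\Psi=\Phi_N\prod_{i<k}(s-x_i)^{-\varepsilon}\prod_{j>k}(x_j-s)^{-\varepsilon}.$$
Let $z_i=1/x_i$, let $e_q$ be the $q$-th elementary symmetric function of $z_1,\dots,z_N$, and let superscripts indicate omitted variables. Put $I_q(s)=\int e_q^{(k)}\Psi$.

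Substitute $x_i=sv_i$ for $i<k$, and $x_j=1-(1-s)v_j$ for $j>k$. The $v$'s may be taken on fixed small counterclockwise circles, with Jacobian $s^{k-1}(1-s)^{N-k}$. Since $s^{k-1}e_q^{(k)}$ is analytic at $s=0$, the integrand is $s^{-B_k-(k-1)\varepsilon}$ times a function that is analytic near $s=0$ and entire in $\varepsilon$. Hence, for small $s$,
$$I_q(s)=\sum_{u<B_k}U(q,u)\,s^{-u-1-(k-1)\varepsilon},$$
where each $U(q,u)$ is entire in $\varepsilon$. At $\varepsilon=0$, the coefficient $U(0,u)$ is the left side of (Marked).

Put $U_*=U(k-1,B_k-1)$. For $q=k-1$ and $s=\varepsilon=0$, the analytic factor of the integrand is
$$\prod_{i<k}(1-v_i)^{-c}v_i^{-b-1}\prod_{i<j<k}(v_j-v_i)^{-c}\ \cdot\ \prod_{j>k}(1-v_j)^{-b-kc}v_j^{-a}\prod_{k<i<j}(v_i-v_j)^{-c}.$$
This is a product of two Morris integrands, the second with its variables in reverse order. As (Morris) is symmetric in $a$ and $b$,
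$$U_*\big|_{\varepsilon=0}=M_{k-1}(c,b+1,c)\,M_{N-k}(a,b+kc,c)\neq0.\tag{Start}$$

Now we integrate by parts. Let $c_{ij}=c+\varepsilon$ if $k\in\{i,j\}$, and $c_{ij}=c$ otherwise. Logarithmic differentiation, with the two terms of each pair $\{i,j\}$ combined, gives
$$\frac1\Psi\sum_{i=1}^N\frac{\partial}{\partial x_i}\Bigl[(1-x_i)e_q^{(i)}\Psi\Bigr]=\sum_i(a+b-1-bz_i)e_q^{(i)}+\sum_{i<j}c_{ij}T_{ij},$$
where $T_{ij}=e_q^{(ij)}+(z_i+z_j-z_iz_j)e_{q-1}^{(ij)}$. Counting the occurrences of each monomial, we find
$$\begin{aligned}
\sum_i(a+b-1-bz_i)e_q^{(i)}&=(a+b-1)(N-q)e_q-b(q+1)e_{q+1},\\
\sum_{i<j}T_{ij}&=\Bigl(\tbinom N2-\tbinom q2\Bigr)e_q-\tbinom{q+1}2e_{q+1},\\
\sum_{j\ne k}T_{kj}&=(N-1)e_q^{(k)}+\bigl((N-q)e_{q-1}^{(k)}-q\,e_q^{(k)}\bigr)/s .
\end{aligned}$$
So the right side is $(A_N-A_q)e_q-B_{q+1}e_{q+1}+\varepsilon\sum_{j\ne k}T_{kj}$.

Substitute $e_q=e_q^{(k)}+e_{q-1}^{(k)}/s$, multiply by $\Psi$, and apply $\int$. On the left only the term $i=k$ survives. With $D=A_N+N\varepsilon$, the result is
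$$\bigl((1-s)I_q\bigr)'=(D-A_q-\varepsilon)I_q-B_{q+1}I_{q+1}+\frac{(D-A_q-q\varepsilon)I_{q-1}-(B_{q+1}+q\varepsilon)I_q}{s}.$$
Comparing coefficients of $s^{-u-2-(k-1)\varepsilon}$ shows that $U$ satisfies (Rec). Therefore, as meromorphic functions of $\varepsilon$,
$$W(0,u)\big|_{D=A_N+N\varepsilon}=U(0,u)/U_* .$$

By (Start), the right side is regular at $\varepsilon=0$ for every $N\ge k$. The nodes $A_N+N\varepsilon$ stay distinct at $\varepsilon=0$, so Lagrange interpolation in $D$ shows that the coefficients of $W(0,u)$ are regular there. Setting $\varepsilon=0$ gives (Marked). Finally, induction on (Rec) gives $\deg W(q,u)\le B_k-k-u+q$. $\square$

To obtain the facets we use a theorem of Postnikov–Stanley and Baldoni–Vergne, stated and proved in [MS]. Let $H$ be a graph on $\{0,\dots,n\}$, directed upward, with unique source $0$ and unique sink $n$. Then the normalized volume of its polytope of unit flows is the number of nonnegative integer flows with net outflow $0$ at $0$ and $\operatorname{indeg}(v)-1$ at each $0<v<n$. Expanding geometric series shows that this number is
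$$\operatorname{Res}\prod_{ij\in H}(x_j-x_i)^{-1},\qquad x_0=0,\quad x_n=1.$$

Take $n\ge3$, $N=n-1$, and $a=b=c=1$, so that $A_N=d$. The facets of $P_n$ are the faces $F_{ij}=\{f_{ij}=0\}$ with $(i,j)\ne(0,1),(n-1,n)$. Deleting the edge $ij$ multiplies the integrand $\Phi_N$ by $x_j-x_i$. Also $M_{k-1}(1,2,1)=M_k(1,1,1)=V_{k+1}$, as one sees by taking the residue in $x_1$. So Theorem 1 gives the following.

**Corollary.** *Every facet $F_{ij}$ of $P_n$ has normalized volume $G_j-G_i$, where $G_0=G_1=0$, $G_n=V_n$, and*
$$G_k=V_{k+1}\;M_{n-1-k}(1,k+1,1)\;w_{k,1}(d)\qquad(1<k<n).\tag{Facets}$$
*The polynomial $w_{k,1}$ is independent of $n$ and has degree less than $\binom k2$.*

Conjecture 4 of [CRY] concerns $a_n=\operatorname{vol}F_{12}$ and $b_n=\operatorname{vol}F_{23}$. It asserts that $a_n=3V_n/d$ and that, for $n\ge4$,
$$(n-1)\Bigl(\frac{b_{n+1}}{a_{n+1}}-\frac{b_n}{a_n}\Bigr)=(n+2)\Bigl(\frac{b_{n+2}}{a_{n+2}}-\frac{b_{n+1}}{a_{n+1}}\Bigr).\tag{Four}$$
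To prove it, put $R_k=M_{n-1-k}(1,k+1,1)$. Then $R_1=V_n$, and (Morris) with the duplication formula gives $R_k/R_{k+1}=\binom{n+k-1}{2k}/(2k+1)$. Thus
$$R_2=\frac{3V_n}{d},\qquad R_3=\frac{90V_n}{d^2(d-1)}.$$
By (Facets), $dG_2/V_n$ is a constant, and $d^2(d-1)G_3/V_n$ is a polynomial in $d$ of degree at most two.

Reversing the graph exchanges $F_{0k}$ and $F_{n-k,n}$, so $G_k+G_{n-k}=V_n$. The case $n=3$ shows that the constant is $3$. The cases $n=4,5,6$ then give $G_3/V_n=1,\frac7{10},\frac12$, so the quadratic is $(d-1)(17d-30)/2$. Since $a_n=G_2$ and $b_n=G_3-G_2$,
$$\frac{b_n}{a_n}=\frac{11}6-\frac{10}{n(n-1)},$$
and both sides of (Four) equal $20/(n(n+1))$. $\square$

We turn to the Ehrhart polynomial
$$L_n(t)=\sum_{r=0}^d\gamma_r\,t^{d-r},$$
which counts the nonnegative integer flows of size $t$. Formula (CRY) says that $\gamma_0=V_n/d!$.

**Theorem 2.** *For all sufficiently large $n$ and all $1\le r\le d/100$, the coefficient $\gamma_r$ is positive, and*
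$$\gamma_r=\frac{V_n}{d!}\cdot\frac{d^{\,r}}{r!}\Bigl(\frac{n^2}{\pi^2}+O(n^{3/2}+r)\Bigr)^r,\tag{Top}$$
*where the implied constant is absolute.*

We shall use (CRY) to show that the $h^*$-vector of $P_n$ is sharply concentrated. Bounding a number of flows by a product generating function, as we do, is the standard capacity bound (see [LeM]). We first need a lemma, whose induction on ratios is modeled on the usual proof of the Lovász local lemma.

**Lemma.** *Let $y_1,\dots,y_d\in[-1,1]$ have sum $\sigma\ge0.155d$, and suppose $\sum y_i^2\le0.35d$. For $1\le r\le d/100$, their $r$-th elementary symmetric function satisfies*
$$(\sigma-4r)^r\le r!\,e_r(y)\le\sigma^r.$$

**Proof.** Fix $r$. For a sublist $X$, let $\sigma_X$ be its sum and let $\rho_p(X)=e_p(X)/e_{p-1}(X)$. We show by induction on $p=1,\dots,r$ that, if $X$ omits at most $r-p$ entries, then $e_{p-1}(X)>0$ and
$$0.11d\le\sigma_X-3.5r\le p\,\rho_p(X)\le\sigma_X .$$
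The first inequality holds because $\sigma_X\ge\sigma-r$. The case $p=1$ is clear.

Let $p>1$, and put $\tau_i=\rho_{p-1}(X\setminus i)$ for $i\in X$. By induction $\tau_i\ge0.11d/r$, so $\tau_i+y_i\ge0.1d/r$. Hence
$$e_{p-1}(X)=e_{p-2}(X\setminus i)\,(\tau_i+y_i)>0.$$
Dividing the identity $p\,e_p(X)=\sum_{i\in X}y_i\,e_{p-1}(X\setminus i)$ by this quantity gives
$$p\,\rho_p(X)=\sum_{i\in X}\frac{y_i\tau_i}{\tau_i+y_i}=\sigma_X-\sum_{i\in X}\frac{y_i^2}{\tau_i+y_i}.$$
The last sum lies between $0$ and $3.5r$, which completes the induction. Now take $X$ to be the whole list and multiply over $p$. $\square$

**Proof of Theorem 2.** By Stanley's nonnegativity theorem [St],
$$L_n(t)=\sum_{i=0}^dh_i\binom{t+d-i}{d},\qquad h_i\ge0,\quad\sum_i h_i=V_n .$$
Choose $i$ at random with probability $h_i/V_n$. Put $y_j=(j-i)/d$ for $1\le j\le d$, and $\sigma=\sum y_j=\frac{d+1}2-i$. Expanding the binomial coefficients gives
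$$\gamma_r=\frac{V_n}{d!}\cdot\frac{d^{\,r}}{r!}\;\mathbb E\bigl[r!\,e_r(y)\bigr].\tag{Mean}$$

Let $L_n^\circ(t)$ count the strictly positive integer flows of size $t$, which are the interior lattice points of $tP_n$. The formula for $L_n$ and Ehrhart–Macdonald reciprocity (see [BR]) give
$$\sum_{t\ge0}L_n(t)x^t=\frac{\sum h_ix^i}{(1-x)^{d+1}},\qquad\sum_{t\ge1}L_n^\circ(t)x^t=\frac{\sum h_ix^{d+1-i}}{(1-x)^{d+1}}.$$
At $x=e^{-\lambda}$, with $\lambda>0$, these two series equal
$$\frac{V_n\,\mathbb E\,e^{\pm\lambda\sigma}}{(2\sinh(\lambda/2))^{d+1}},$$
with the upper sign for the first.

We bound both series from above. Put $\xi_k=\sin^2(\pi k/2n)$ for $0\le k\le n$, and $\ell_{jk}=\xi_k-\xi_j$ for $j<k$. Every flow of size $t$ satisfies $\sum f_{jk}\ell_{jk}=t$.

Let $S$ consist of all edges except $(0,1),(1,2),\dots,(n-2,n-1)$, so that $|S|=d+1$. Conservation at $n-1,\dots,1$ shows that a flow is determined by its values on $S$, and $t\ge\sum_Sf_{jk}\ell_{jk}$. Summing freely over those values, from $0$ for the first series and from $1$ for the second, bounds the two series by
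$$\prod_{jk\in S}\frac{e^{\pm\lambda\ell_{jk}/2}}{2\sinh(\lambda\ell_{jk}/2)}.$$
Put $m=\frac12\sum_S\ell_{jk}$ and $\kappa=\bigl(V_n\prod_S\ell_{jk}\bigr)^{-1}$. Since $x\le\sinh x\le xe^{x^2/6}$ for $x>0$, we get
$$\mathbb E\,e^{\pm\lambda(\sigma-m)}\le\kappa\,e^{(d+1)\lambda^2/24}.\tag{Gauss}$$

Next we estimate $m$ and $\kappa$. A Riemann sum gives
$$m=\frac12\sum_{k=0}^n(2k-n)\xi_k+O(1)=\frac{n^2}{\pi^2}+O(n)=(0.2026\ldots+o(1))\,d .$$
The $\xi_k$ are the Chebyshev extreme points, moved to $[0,1]$. Differentiating $\sin\theta\sin n\theta$, which is a polynomial in $\cos\theta$, shows that $\prod_{j\ne k}|\xi_j-\xi_k|$ is $2n/4^n$ for $0<k<n$, and twice that for $k=0,n$. This and (CRY), with Stirling's formula, give
$$\prod_{j<k}\ell_{jk}=2^{-n^2}n^{n/2}e^{O(n)},\qquad V_n=2^{n^2}n^{-3n/2}e^{O(n)}.$$
Each of the $n-1$ edges outside $S$ has $\ell_{jk}\le\pi/2n$. The factors $2^{n^2}$ and the powers $n^n$ therefore cancel, and $\kappa\le e^{O(n)}$.

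Markov's inequality applied to (Gauss), with $\lambda=12\Delta/(d+1)$, gives for $\Delta>0$
$$\Pr(\sigma\le m-\Delta)\le\exp\Bigl(O(n)-\frac{6\Delta^2}{d+1}\Bigr).\tag{Tail}$$
We also have, for every $\lambda>0$,
$$\mathbb E\,e^{\lambda(\sigma-m)}\le\exp\bigl(O(n^{3/2}\lambda+n^2\lambda^2)\bigr).\tag{Exp}$$
For $\lambda\ge\lambda_0=n^{-1/2}$ this follows directly from (Gauss). For smaller $\lambda$ it follows from Jensen's inequality $\mathbb Ee^{\lambda Z}\le(\mathbb Ee^{\lambda_0Z})^{\lambda/\lambda_0}$.

It remains to estimate the expectation in (Mean). For large $n$, every value of $i$ gives
$$|y_j|\le1,\qquad\sum y_j^2\le0.35d,\qquad\sum|y_j|\le0.51d .$$
So the Lemma applies unless $\sigma<0.155d$. By (Tail) with $\Delta=0.047d$, this exceptional event has probability at most $e^{-0.013d}$. Its contribution to $\mathbb E[r!\,e_r(y)]$ has absolute value at most
$$e^{-0.013d}(0.51d)^r\le e^{-0.001d}(0.16d)^r,$$
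because $r\le d/100$ and $\log(0.51/0.16)<1.2$.

For a lower bound, (Tail) gives a constant $C$ such that $\sigma\ge m-Cn^{3/2}$ with probability at least $1-e^{-n}$. For large $n$ we have $m-Cn^{3/2}-4r\ge0.16d$. All the non-exceptional contributions are positive, so
$$\mathbb E[r!\,e_r(y)]\ge\bigl(1-e^{-n}-e^{-0.001d}\bigr)\bigl(m-Cn^{3/2}-4r\bigr)^r>0 .$$

For an upper bound, use $\sigma^r\le m^re^{r(\sigma-m)/m}$ for $\sigma>0$, and (Exp) with $\lambda=r/m$. This gives
$$\mathbb E[r!\,e_r(y)]\le m^r\Bigl(\exp\bigl(O(rn^{-1/2}+r^2n^{-2})\bigr)+e^{-0.001d}\Bigr).$$
The $r$-th roots of both bounds are $n^2/\pi^2+O(n^{3/2}+r)$, and (Top) follows from (Mean). $\square$

**Remarks:** **1.** The second Ehrhart coefficient is half the total relative volume of the facets (see [BR]). So for $n\geq3$ the Corollary gives it exactly:
$$\gamma_1=\frac1{2(d-1)!}\sum_{k=0}^n(2k-n)G_k .$$
Each $G_k$ requires only $O(k^4)$ entries of (Rec).

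**2.** No formula is proposed in [CRY] for the next facet, $F_{34}$. The degree bound in the Corollary, together with their tabulated volumes for $5\le n\le10$, gives for all $n\ge5$
$$\frac{G_4}{V_n}=\frac{122561d^4-1026674d^3+3065283d^2-3869730d+1701000}{7436\,d^3(d-1)(d-3)}.$$
Unlike the results above, this formula relies on their computed table.

**3.** The other nonnegative powers $u$ in (Marked) also give volumes. Let $\alpha+\beta$ units enter the complete graph at $0$, with $\beta$ leaving at $k$ and $\alpha$ leaving at $n$. The residue formula of [BV], applied to the reversed graph, gives the normalized volume $\operatorname{Res}(\alpha+\beta x_k)^d\,\Phi_{n-1}$, with $a=b=c=1$. Theorem 1 evaluates this for every $k$. The case $k=n-1$, $\alpha=\beta=1$ is the polytope of [CKM].

**4.** The constant $1/100$ has not been optimized. The proof of Theorem 2 does not reach the coefficients of low degree, and full Ehrhart positivity of $P_n$ remains open.
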